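# ASYMPTOTIC D-OPTIMALITY OF MINIMALLY SUPPORTED DESIGNS WITH BINARY AND ORDERED CATEGORICAL DATA

Claude

*Autonomous unpublished manuscript*

*Abstract:* Under a main-effects cumulative link model with $d$ factors, $d+1$ experimental settings suffice to estimate all parameters. We prove that the efficiency lost by using so few settings vanishes as $d$ grows. For every run size $n\ge d+1$, some exact design has D-efficiency tending to one relative to the locally D-optimal approximate design. The factors may be two-level or continuous on bounded intervals, and all commonly used links are allowed. We require that the effects be bounded and that the design region not lie in a tail of the response distribution. The second requirement cannot be dropped. Under a non-lattice condition we also find the optimal value of the criterion asymptotically, together with an explicit approximate design attaining it. The main tool is a construction of nearly orthogonal square two-level arrays with arbitrary level frequencies. It also shows that Ryser's determinant bound for zero-one matrices has the correct exponential rate at every density.

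## 1. Introduction

In this paper we study how efficient the smallest possible experiment can be when there are many factors and the response is binary or ordinal. The question matters when changing settings is expensive. In the polysilicon deposition study discussed by Yang, Tong, and Mandal (2017), for example, only two settings could be run each day.

For a response $Y$ with $J\ge2$ ordered categories and factors $\mathbf x=(x_1,\dots,x_d)^T$, we use the main-effects cumulative link model (McCullagh (1980))
$$g\big(P(Y\le j\mid \mathbf x)\big)=\theta_j-\boldsymbol\beta^T\mathbf x,\qquad j=1,\dots,J-1. \tag{1.1}$$
Logistic and probit regression are the cases with $J=2$. Yang, Tong, and Mandal (2017) proved that the information matrix can be nonsingular with $d+1$ settings, and with no fewer, whatever the value of $J$. For one or two predictors and $J=3$, they characterized when such a *minimally supported design* is D-optimal. Bu, Majumdar, and Yang (2020) extended the count of settings to other multinomial logistic models. These results leave two questions open. What does an optimal design look like when there are many factors? How much is lost by using only $d+1$ settings?

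The first question is difficult even for binary data. Yang, Zhang, and Huang (2011) solved it for any number of covariates when one of them is unbounded, and Radloff and Schwabe (2023) treated a ball. For the cube or its vertices, there are analytic solutions in special cases (Tong, Volkmer, and Yang (2014); Yang, Mandal, and Majumdar (2016)). There are also numerical algorithms (Huang et al. (2024)), which search through all level combinations of the discrete factors.

For the second question, the available guarantees come from rounding an approximate design. With $P$ parameters and rank-one information, $n$ runs achieve efficiency at least $\{n!/((n-P)!\,n^P)\}^{1/P}$ (Nikolov (2015); Singh and Xie (2020)). This bound is about 37% at $n=P$, and for large $P$ it tends to one only if $n/P\to\infty$. When $\boldsymbol\beta=0$, the problem reduces to Hadamard's determinant problem, where the efficiency is known to tend to one (Clements and Lindström (1965); see Alexeev, Jasper, and Mixon (2025) for a stronger result). Hadamard matrices do not settle the general case. Informative runs must lie near prescribed level sets of $\boldsymbol\beta^T\mathbf x$, and this can force each factor to take its two levels with unequal frequencies.

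We answer both questions for large $d$. Our main result, Theorem 3, says that $d+1$ runs, or any larger number, achieve D-efficiency $1-o(1)$. Theorem 1 gives the optimal value and an explicit approximate design under a non-lattice condition. The unequal frequencies are handled by Theorem 2, which constructs approximate symmetric block designs of every density.

The paper is arranged as follows. Section 2 reduces the ordinal problem to a weighted linear one. Section 3 treats approximate designs. Section 4 gives the tools for exact designs and an application to zero-one matrices. Section 5 contains the main theorem and an example showing its limits. Section 6 lists open problems. The proofs are in the supplementary materials that follow it.

## 2. Fisher Information Matrix and Its Determinant

### 2.1 General setup

The design region is $\mathcal X=\prod_{i=1}^d\mathcal X_i$. Here $\mathcal X_i=\{-1,1\}$ for a two-level factor and $\mathcal X_i=[-1,1]$ for a continuous one. There are $p=d+J-1$ parameters, with $\theta_1<\dots<\theta_{J-1}$. Write
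$$t(\mathbf x)=\theta_1-\boldsymbol\beta^T\mathbf x,\qquad R=\sum_{i=1}^d|\beta_i|.$$

**Assumption 1.** The inverse link $g^{-1}$ is a distribution function on $\mathbb R$ with a positive density $f$, and $\sqrt f$ is Lipschitz.

The logit, probit, log-log, complementary log-log and cauchit links all satisfy Assumption 1, since $\sqrt f\,(\log f)'$ is bounded for each of them.

**Assumption 2.** For constants $B>0$ and $0<\delta<1$, we have $\max_i|\beta_i|\le B$ and $|\theta_1|\le(1-\delta)R+B$.

The values of $\boldsymbol\beta^T\mathbf x$ lie in $[-R,R]$. Assumption 2 thus says that the cut-points can be approached without pushing nearly all of the effects to one extreme.

All limits are taken as $d\to\infty$, with $g$, $J$, the gaps $\theta_j-\theta_1$, $B$ and $\delta$ fixed. The region $\mathcal X$ and the values of $\boldsymbol\beta$ and $\theta_1$ may vary arbitrarily with $d$.

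Let $\pi_j=P(Y=j\mid\mathbf x)$ and $f_j=f(\theta_j-\boldsymbol\beta^T\mathbf x)$. Let $\mathbf U(t)$ be the symmetric tridiagonal matrix of order $J-1$ with diagonal entries $f_j^2(\pi_j^{-1}+\pi_{j+1}^{-1})$ and off-diagonal entries $-f_jf_{j+1}\pi_{j+1}^{-1}$. It depends on $\mathbf x$ only through $t=t(\mathbf x)$. By Theorem 1 and Lemma 1 of Yang, Tong, and Mandal (2017), $\mathbf U(t)$ is positive definite, and the Fisher information at $\mathbf x$ is
$$\mathbf A(\mathbf x)=(-\mathbf 1\mathbf x^T,\ \mathbf I)^T\,\mathbf U(t)\,(-\mathbf 1\mathbf x^T,\ \mathbf I).$$

An *approximate design* $\xi$ is a finitely supported probability measure on $\mathcal X$. Its information matrix is $\mathbf M(\xi)=\int\mathbf A\,d\xi$. An *exact design* with $n$ runs puts mass $1/n$ on each of $n$ points, which need not be distinct. With $|\cdot|$ denoting the determinant, set
$$\phi_*=\max_\xi|\mathbf M(\xi)|^{1/p},\qquad \mathrm{eff}(\xi)=|\mathbf M(\xi)|^{1/p}/\phi_*,$$
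where the maximum is over all approximate designs.

### 2.2 Reduction of the determinant

Let $e(t)=\mathbf 1^T\mathbf U(t)\mathbf 1$, $e_*=\sup_te(t)$ and $\nu(t)=e(t)/e_*$. Define the matrix of order $d+1$
$$\mathbf G(\xi)=\int\nu(t(\mathbf x))\binom{1}{\mathbf x}\binom{1}{\mathbf x}^{T}d\xi .$$

**Lemma 1.** *Under Assumption 1, $\mathbf U(t)$ is continuous and tends to zero as $|t|\to\infty$. There is a constant $C$ such that $|\mathbf M(\xi)|\le Ce_*^{d+1}|\mathbf G(\xi)|$ for all $\xi$. For each compact interval $W$ there is a constant $c_W>0$ such that*
$$|\mathbf M(\xi)|\ge c_We_*^{d+1}|\mathbf G(\xi)|$$
*whenever $t(\mathbf x)\in W$ on the support of $\xi$. Neither constant depends on $d$.*

In particular, $\nu$ attains its maximum value 1 at some point $t_*$. We do not assume that $\nu$ is unimodal.

## 3. D-optimal Approximate Design with Many Factors

Let $h$ be the largest $|\beta_i|$ among the two-level factors, with $h=0$ if there are none. The next condition allows the linear predictor to be adjusted finely. It is needed only in this section.

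**Assumption 3.** We have $R\to\infty$. There is a set $I_0$ of $o(d/\log d)$ factors with $R_0=\sum_{i\in I_0}|\beta_i|=o(R)$, such that the attainable values of $\sum_{i\in I_0}\beta_ix_i$ come within $o(1)$ of every point of $[-h,h]$, uniformly.

Given $R\to\infty$, one can take $I_0=\emptyset$ if all factors are continuous or if $h\to0$. A single continuous factor with $|\beta_i|\ge h$ also suffices. For a $2^d$ factorial whose effects are drawn independently from a density with bounded support, Assumption 3 holds almost surely. In that case a slowly growing number of pairs of factors with close effects can serve as $I_0$.

Define
$$m_i=\frac{\lambda\beta_i}{1+\sqrt{1+\lambda^2\beta_i^2}},\qquad\text{where $\lambda$ solves }\sum_{i=1}^d\beta_im_i=\theta_1 .\tag{3.1}$$
The sum increases from $-R$ to $R$ as $\lambda$ runs through $\mathbb R$, so $\lambda$ exists and is unique for large $d$. Since $2m_i/(1-m_i^2)=\lambda\beta_i$, the vector $\mathbf m$ maximizes $\prod_i(1-m_i^2)$ over the cube subject to $\boldsymbol\beta^T\mathbf m=\theta_1$.

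**A tilted factorial design**

1° Let $\varepsilon_d=\max\{1/\log d,\ (1+R_0)/R\}^{1/2}$. For $i\notin I_0$, put $m_i'=(1-\varepsilon_d)m_i+\varepsilon_d\kappa\,\mathrm{sgn}(\beta_i)$, where $\kappa$ is determined by $\sum_{i\notin I_0}\beta_im_i'=\theta_1-t_*$.

2° Let $I$ consist of the $\lceil d^{3/4}\rceil$ factors outside $I_0$ with the largest $|\beta_i|$. Set the factors outside $I\cup I_0$ to $\pm1$ independently, with means $m_i'$.

3° Set the factors in $I$ so that $\sum_{i\notin I_0}\beta_ix_i$ is within $h$ of $\theta_1-t_*$, and discard the draw if this is impossible. Use the factors in $I_0$ to reduce the remaining error to $o(1)$.

4° Give weight $1-1/d$ to the resulting distribution. Spread the remaining weight evenly over a vertex with $|t|\le2B$ and its $d$ neighbors.

**Theorem 1.** *Under Assumptions 1, 2 and 3,*
$$\phi_*=(1+o(1))\,e_*\prod_{i=1}^d(1-m_i^2)^{1/d},\tag{3.2}$$
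*and the efficiency of the tilted factorial design tends to one.*

The link and the number of categories thus affect the solution only through $t_*$ and $e_*$. The limiting level frequencies $(1+m_i)/2$ come from one equation in one unknown.

**Example 1.** Suppose all factors are continuous, $\beta_i=1$ and $\theta_1=d/2$. Then $m_i=1/2$, so most factors are at their high level in about three quarters of the runs, and $\phi_*\to3e_*/4$. For the uniform design on the $2^d$ vertices, Hadamard's inequality gives $|\mathbf G|\le(\int\nu\,d\xi)^{d+1}$. Since $\int\nu\,d\xi\to0$, its efficiency tends to zero. □

**Example 2.** Take $J=2$, the logit link, and two-level factors with $\beta_i=2$. Choose $\theta_1\in\{0,2\}$ so that $t(\mathbf x)\in2+4\mathbb Z$ on $\mathcal X$. Then $\nu\le1/\cosh^2(1)<0.42$ at every design point, whereas the right side of (3.2) tends to $e_*$. Some non-lattice condition is therefore necessary in Theorem 1. □

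## 4. Nearly Orthogonal Exact Design

To use only $d+1$ runs, we need a square array whose columns have prescribed level frequencies and are nearly orthogonal after centering. In lattice cases we also allow several kinds of runs, each with its own frequencies. The next theorem provides such arrays. We write $\|\cdot\|_F$ for the Frobenius norm.

**Theorem 2.** *Let $(w_1,\dots,w_K)$ and $(\gamma_1,\dots,\gamma_T)$ be probability vectors with positive entries. For each pair $(c,s)$ let $z^-_{cs}<0<z^+_{cs}$. Let $v_{cs}=|z^-_{cs}|z^+_{cs}$, the variance of the mean-zero distribution on these two values. Suppose that*
$$\sum_cw_cv_{cs}=1\ \text{ for every }s,\qquad\sum_s\gamma_sv_{cs}=1\ \text{ for every }c.\tag{4.1}$$
*Divide the rows of an $n\times n$ array into $K$ classes and its columns into $T$ classes, with proportions tending to $w_c$ and $\gamma_s$ as $n\to\infty$. Then there are an orthogonal matrix $\mathbf Q$ and a matrix $\mathbf Z$, whose entries in row class $c$ and column class $s$ belong to $\{z^-_{cs},z^+_{cs}\}$, such that*
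$$\|\mathbf Z-\sqrt n\,\mathbf Q\|_F=o(n).$$

With $K=T=1$, the theorem gives for every $\alpha\in(0,1)$ a zero-one matrix $\mathbf X$ with
$$\big\|\mathbf X-\alpha\mathbf 1\mathbf 1^T-\sqrt{n\alpha(1-\alpha)}\,\mathbf Q\big\|_F=o(n).\tag{4.2}$$
This is an approximate version of the incidence matrix of a symmetric block design of density $\alpha$.

The proof has two parts. We first expand a two-valued function in characters and use Hadamard matrices of different orders to equalize its Fourier coefficients. We then place many copies of the result on disjoint sets of frequencies. Spreading each Fourier component over a number of frequencies proportional to its energy is a principle familiar from flat polynomials (Kahane (1980) and later work). Using disjoint frequency sets to obtain orthogonality underlies the difference sets of McFarland (1973).

A matrix as in Theorem 2 may still be singular. The next lemma repairs this. It is a variant of the volume-sampling arguments of Nikolov (2015) and Singh and Xie (2020).

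**Lemma 2.** *Let $\mathbf a_1,\dots,\mathbf a_n\in\mathbb R^P$ with $n\ge P$. Let $\mathbf G_0$ be the second moment matrix of a finitely supported distribution on $\mathbb R^P$, and let $s>0$. There are vectors $\mathbf a_1',\dots,\mathbf a_n'$, each equal to some $\mathbf a_r$ or to a support point of that distribution, such that*
$$\Big|\sum_{r=1}^n\mathbf a_r'\mathbf a_r'^T\Big|\ge \exp(-2\sqrt{Ps})\,\Big|\sum_{r=1}^n\mathbf a_r\mathbf a_r^T+s\mathbf G_0\Big|.$$

Let $\Delta(n,k)$ be the largest absolute determinant of an $n\times n$ zero-one matrix with $k$ ones in every row. Ryser (1956) proved that
$$\Delta(n,k)\le k\,\{k(n-k)/(n-1)\}^{(n-1)/2},$$
with equality exactly when a symmetric design with these parameters exists. For fixed $k\ge2$ the bound can be improved exponentially (Bruhn and Rautenbach (2018); Scheinerman (2019)). Theorem 2 and Lemma 2 show that this cannot happen once $k$ and $n-k$ are both large.

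**Corollary 1.** *If $\min(k,n-k)\to\infty$, then $\Delta(n,k)^{2/n}=(1+o(1))\,k(n-k)/n$.*

## 5. Minimally Supported Design

**Theorem 3.** *Suppose Assumptions 1 and 2 hold. For every $\varepsilon>0$ there is a $d_0$, depending only on $\varepsilon$, $g$, $J$, the gaps between the cut-points, $B$ and $\delta$, with the following property. For all $d\ge d_0$ and all $n\ge d+1$, there is an exact design with $n$ runs whose efficiency is at least $1-\varepsilon$.*

Theorem 3 does not require Assumption 3. It covers every $2^d$ factorial satisfying Assumption 2, including Example 2.

A nonsingular design with $d+1$ runs has $d+1$ distinct settings, so the case $n=d+1$ gives the following.

**Corollary 2.** *Under Assumptions 1 and 2, there are minimally supported designs, uniform on their support points, whose efficiency tends to one.*

For $J\ge3$, these designs have fewer runs than the model has parameters. Yang, Tong, and Mandal (2017) showed that uniform allocation on a minimal support is usually not exactly optimal. By Corollary 2, both the minimal support and the uniform allocation cost nothing in the limit, provided the support is well chosen.

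The second inequality in Assumption 2 cannot be removed.

**Example 3.** Take $J=2$, the logit link, two-level factors, $\beta_i=2$ and $\theta_1=8-2d$. Thus $|\theta_1|=R-8$. Recode the factors as $\mathbf z=(\mathbf x+\mathbf 1)/2$, which does not change efficiencies. A point with $k$ ones has $\nu=1/\cosh^2(4-2k)$. Hence $\nu=1$ for $k=2$, and $k\nu\le1$ for all other $k$.

Put weight $1/d$ at $\mathbf z=0$ and spread the rest evenly over the points with $k=2$. On those points the second moment matrix of $\mathbf z$ has eigenvalue $2(d-2)/\{d(d-1)\}$ with multiplicity $d-1$, and one eigenvalue $4/d$. This design therefore has $|\mathbf G|^{1/d}\ge(2+o(1))/d$.

Now take any design with $d+1$ runs, and expand the determinant of its weighted model matrix along the intercept column. Each minor has rows $\sqrt\nu\,\mathbf z^T$, and those with $k\ne2$ have norm at most one. The rows with $k=2$ are incidence vectors of edges of a graph on $d$ vertices. If they are linearly independent, each component with $v$ vertices is a tree or has a single odd cycle. Its Gram determinant is then $v$ or $4$, respectively, and so is at most $4^{v/3}$ (compare Bruhn and Rautenbach (2018)).

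Each squared minor is thus at most $4^{d/3}$, which gives $|\mathbf G|^{1/d}\le(4^{1/3}+o(1))/d$. The efficiency of every such design is at most $2^{-1/3}+o(1)$, about 79%. □

## 6. Discussion

With many factors, nearly all the information can be collected near the most informative values of the linear predictor, using only as many runs as identifiability requires. The results are asymptotic. The proof of Theorem 3 gives no useful value of $d_0$, so numerical search remains the method of choice for a handful of factors. A rate of convergence would be valuable.

Example 3 and Corollary 1 suggest that the margin $\delta R$ in Assumption 2 could be replaced by any margin tending to infinity. We have not proved this. Qualitative factors with three or more levels would need a vector-valued version of Theorem 2. Models with interactions, and Bayesian criteria, are also not covered.

## Supplementary Materials

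### S.1 Additional Lemmas

Assumptions 1 and 2 are in force wherever the model is involved.

**For Sections 3 and 5.**

**Lemma S.1.** *Let $I_0$ be a set of $o(d)$ factors, and let $|m_i|\le1-1/\log d$ for $i\notin I_0$. Let $I$ consist of the $q=\lceil d^{3/4}\rceil$ factors outside $I_0$ with the largest $|\beta_i|$, and let $I_1$ be the complement of $I\cup I_0$. Draw $x_i=\pm1$ independently with means $m_i$ for $i\in I_1$. Condition on the event that the factors in $I$ can be set so that $|\sum_{i\notin I_0}\beta_i(x_i-m_i)|\le h$. Then*
$$E(\mathbf x_{I_1}\mathbf x_{I_1}^T)\succeq(1-o(1))\,\mathrm{diag}(1-m_i^2)_{i\in I_1}.$$

**Proof.** Let $\beta_*=\min_{i\in I}|\beta_i|$ and $R_I=\sum_{i\in I}|\beta_i|\ge q\beta_*$. Changing one factor at a time shows that $\sum_{i\in I}\beta_ix_i$ can be brought within $h$ of any point of $[-R_I,R_I]$. Also, $|\sum_{i\in I}\beta_im_i|\le R_I-R_I/\log d$. The event therefore occurs whenever
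$$\Big|\sum_{i\in I_1}\beta_i(x_i-m_i)\Big|\le q\beta_*/\log d .$$
By Hoeffding's inequality, it fails with probability at most $2\exp\{-q^2/(2d\log^2d)\}=o(d^{-2})$. Conditioning thus lowers the second moment matrix by at most $o(1/d)\mathbf I$. Before conditioning, that matrix dominates $\mathrm{diag}(1-m_i^2)\succeq\mathbf I/\log d$. □

**Lemma S.2.** *There are constants $c,c_0>0$ and designs $\xi_1,\xi_0$, supported where $|t|\le4B$, with the following properties.*

*(i) The design $\xi_1$ is uniform on a vertex and its $d$ neighbors, and $\mathbf G(\xi_1)\succeq cd^{-3}\mathbf I$.*

*(ii) Uniformly in $\mathbf S\succeq0$ and $\rho>0$, $\ \log|\mathbf S+\rho\mathbf G(\xi_0)|\ge\log|\mathbf S+\rho c_0\mathbf I|-o(d)$.*

**Proof.** (i) Along a path of vertices, $\boldsymbol\beta^T\mathbf x$ runs from $-R$ to $R$ in steps of at most $2B$. Since $|\theta_1|\le R+B$, some vertex has $|t|\le2B$. If an affine function is at most 1 in absolute value at this vertex and its neighbors, then its slopes are at most 1 and its intercept is at most $d+1$ in absolute value. Its coefficient vector thus has norm at most $d+2$. This gives (i), as $\nu$ is bounded below on $[-4B,4B]$.

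(ii) Choose $|\kappa|\le1-\delta$ with $|\theta_1-\kappa R|\le B$. Apply Lemma S.1 with $I_0=\emptyset$ and $m_i=\kappa\,\mathrm{sgn}(\beta_i)$. The resulting design has $|t|\le2B$ on its support. Let $\xi_0$ be its equal mixture with $\xi_1$.

The principal submatrix of $\mathbf G(\xi_0)$ on $I_1$ dominates $c_0\mathbf I$ for a constant $c_0>0$. By interlacing, at most $q+1$ eigenvalues of $\mathbf G(\xi_0)$ are below $c_0$. All its eigenvalues are at least $cd^{-3}/2$. If $\boldsymbol\Pi$ projects onto the eigenspaces of the small eigenvalues, then
$$|\mathbf S+\rho c_0\mathbf I|\le|\mathbf S+\rho\mathbf G(\xi_0)+\rho c_0\boldsymbol\Pi|\le|\mathbf S+\rho\mathbf G(\xi_0)|\,(1+2c_0d^3/c)^{q+1}.$$
Finally, $q\log d=o(d)$. □

**For Section 4.** For $\mu\in\mathbb F_2^r$, write $\chi_\mu(y)=(-1)^{\mu\cdot y}$. For a function $\varphi$ on $\mathbb F_2^r$, let $\hat\varphi(\mu)$ be the average of $\varphi\chi_\mu$.

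**Lemma S.3.** *Let $\varphi:\mathbb F_2^r\to\mathbb R$ have mean zero. For each $\mu\ne0$, let $N_\mu$ be the order of a Hadamard matrix, with order 1 allowed. Let $N$ be a multiple of $\prod_{\mu\neq0} N_\mu$. Then there are a finite $\mathbb F_2$-space $E$ and $N\times N$ matrices $\boldsymbol\Gamma(u)$, $u\in E$, all of whose entries are values of $\varphi$, such that*
$$\boldsymbol\Gamma(u)=\sum_{\omega\in S}\sigma_\omega\chi_\omega(u)\,\mathbf O_\omega .$$
*Here $S$ is a set of nonzero elements of the dual of $E$, and each $\mathbf O_\omega$ is orthogonal. For each $\mu$ with $\hat\varphi(\mu)\ne0$, the set $S$ has $N/N_\mu$ elements with $\sigma_\omega=|\hat\varphi(\mu)|\sqrt{N_\mu}$, and it has no others.*

**Proof.** Put $N_0=N/\prod_{\mu\ne0}N_\mu$. Index the rows and columns by vectors $i=(i_\eta)$ and $j=(j_\eta)$ in $\prod_{\eta\in\mathbb F_2^r}\mathbb Z_{N_\eta}$. For $\eta\ne0$, let $\mathbf H_\eta$ be a Hadamard matrix of order $N_\eta$ with entries $(-1)^{h_\eta(\cdot,\cdot)}$, and choose $y_\eta$ with $\eta\cdot y_\eta=1$.

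Let $E$ consist of all families $u=(u_{\eta,k})$, with $\eta\in\mathbb F_2^r$ and $k\in\mathbb Z_{N_\eta}$, such that $u_{\eta,k}\in\mathbb F_2^r$ and $\eta\cdot u_{\eta,k}=0$. Define
$$\Gamma_{ij}(u)=\varphi\Big(\sum_\eta u_{\eta,\,i_\eta-j_\eta}+\sum_{\eta\ne0}h_\eta(i_\eta,j_\eta)\,y_\eta\Big).$$
Expanding $\varphi$ in characters gives
$$\boldsymbol\Gamma(u)=\sum_{\mu\ne0}\hat\varphi(\mu)\bigotimes_\eta\boldsymbol\Gamma^{\mu,\eta}(u).$$
The factor with $\eta=\mu$ is $\mathbf H_\mu$, because $\mu\cdot u_{\mu,k}=0$ and $\mu\cdot y_\mu=1$. For $\eta\ne\mu$,
$$\boldsymbol\Gamma^{\mu,\eta}(u)=\sum_{k\in\mathbb Z_{N_\eta}}\chi_\mu(u_{\eta,k})\,\mathbf P^{\mu,\eta,k},$$
where $\mathbf P^{\mu,\eta,k}$ is a signed permutation matrix supported on $i_\eta-j_\eta=k$.

Multiplying out gives one term for each $\mu$ and each choice of $(k_\eta)_{\eta\ne\mu}$. Its coefficient is $\hat\varphi(\mu)\sqrt{N_\mu}$ times an orthogonal matrix, and its character is $\prod_{\eta\ne\mu}\chi_\mu(u_{\eta,k_\eta})$. The factor with $\eta=0$ is nontrivial and identifies both $\mu$ and $k_0$. For $\eta\notin\{0,\mu\}$, the character $\chi_\mu$ is nontrivial on $\{y:\eta\cdot y=0\}$, so the corresponding factor identifies $k_\eta$. These characters are therefore nontrivial and distinct. There are $N/N_\mu$ of them for each $\mu$. □

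Let $S$ be a nonempty set of nonzero vectors in a finite $\mathbb F_2$-space. A *copy* of $S$ is its image under an injective linear map of that space.

**Lemma S.4.** *Fix finitely many such sets and $0<\varepsilon<1$. For all large $\ell$, every list of these sets, with repetitions allowed and total size at most $(1-\varepsilon)2^\ell$, can be realized by disjoint copies in $\mathbb F_2^\ell$.*

**Proof.** First consider one set $S$. Let $q_\ell$ be the smallest fraction of $\mathbb F_2^\ell\setminus\{0\}$ left uncovered by disjoint copies of $S$.

For $\ell'\ge2\ell$, identify $\mathbb F_2^{\ell'}$ with $\mathbb F_2^\ell\times F$, where $F$ is the field of order $2^{\ell'-\ell}$. Take a linear injection $\iota:\mathbb F_2^\ell\to F$. The $2^{\ell'-\ell}$ subspaces
$$\{(y,a\,\iota(y)):y\in\mathbb F_2^\ell\},\qquad a\in F,\tag{S.1}$$
meet pairwise only in zero; this is a standard partial spread. Packing each of them gives $1-q_{\ell'}\ge(1-q_\ell)(1-2^{-\ell})$. It follows that $q_\ell$ converges to a limit $q_\infty<1$.

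Next, the field of order $2^{\ell(\ell+1)}$ has subfields $F_1$ and $F_2$ of orders $2^\ell$ and $2^{\ell+1}$. Their multiplicative groups have coprime orders. Each coset of $F_1^*F_2^*$ is therefore a grid $F_1^*\times F_2^*$. Every line of this grid is the set of nonzero vectors of a subspace, of dimension $\ell$ in one direction and $\ell+1$ in the other.

Use the same optimal packing of $F_1^*$ on all lines in the first direction. The uncovered points form complete lines in the second direction, which we then pack. This gives $q_{\ell(\ell+1)}\le q_\ell q_{\ell+1}$. Hence $q_\infty\le q_\infty^2$, and $q_\infty=0$.

For several sets, fix $\ell$ so that $q_\ell+2^{-\ell}\le\varepsilon/2$ for each of them. In dimension $\ell'$, fill the subspaces (S.1) in turn, each with copies of a single set. A full subspace holds at least $(1-\varepsilon/2)2^\ell$ points. The number of subspaces needed is thus at most $2^{\ell'-\ell}(1-\varepsilon)/(1-\varepsilon/2)+O(1)$. This is below $2^{\ell'-\ell}$ for large $\ell'$. □

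**Lemma S.5.** *For an $n\times m$ matrix with $m\le n$, and for $\tau>0$, let $\Phi_\tau(\mathbf Z)=\log|\mathbf Z^T\mathbf Z/n+\tau\mathbf I|$. Then*
$$|\Phi_\tau(\mathbf Z)-\Phi_\tau(\mathbf Z')|\le\{m/(n\tau)\}^{1/2}\,\|\mathbf Z-\mathbf Z'\|_F.$$
*If the singular values of $\mathbf Z$ are at most $\sqrt n$ and $\mathrm{rank}(\mathbf Y)\le K$, then $\Phi_\tau(\mathbf Z+\mathbf Y)\ge\Phi_\tau(\mathbf Z)-K\log(1+1/\tau)$.*

**Proof.** The function $s\mapsto\log(s^2+\tau)$ has Lipschitz constant $\tau^{-1/2}$. The ordered singular values satisfy $\sum_j\{s_j(\mathbf Z)-s_j(\mathbf Z')\}^2\le\|\mathbf Z-\mathbf Z'\|_F^2$ (Mirsky (1960)). The first claim follows by the Cauchy–Schwarz inequality. The second follows from Weyl's inequality $s_j(\mathbf Z+\mathbf Y)\ge s_{j+K}(\mathbf Z)$. □

**For Section 5.** The last lemma replaces Assumption 3. Either the effects are so tightly clustered that certain rearrangements barely change $t$, or they are varied enough that the change can be undone cheaply.

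**Lemma S.6.** *Fix $C>0$, $0<\varepsilon<1$ and an integer $L\ge2$. For large $d$, there are disjoint blocks of $L$ factors, covering all but at most $\varepsilon d$ factors, with the following property. Suppose $\mathbf x\in\mathcal X$ has $|t(\mathbf x)|\le C$, and $\mathbf x'\in\mathcal X$ arises from $\mathbf x$ by permuting coordinates within blocks. Then changing at most $\varepsilon d$ coordinates of $\mathbf x'$ gives a point $\mathbf x''\in\mathcal X$ with $|t(\mathbf x'')-t(\mathbf x)|\le\varepsilon$.*

**Proof.** The *width* of a block is the range of the $\beta_i$ in it. A permutation within a block changes $t$ by at most $2L$ times its width. Put $\Lambda=4LB$, and let $H$ be a large integer depending on $B,C,\delta,\varepsilon$.

Choose $\lfloor\varepsilon d/5\rfloor$ disjoint pairs of factors greedily. At each step, take a pair of unused factors whose difference $|\beta_i-\beta_j|$ is largest subject to being at most $\varepsilon$. Such a pair exists for large $d$ by the pigeonhole principle. Let $\Sigma$ be the sum of the chosen differences.

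*Case 1: $\Sigma\le H(\Lambda+1)$.* The last chosen difference is $O(1/d)$. Any two unused effects within $\varepsilon$ of each other are therefore within $O(1/d)$. Group the unused factors by intervals of length $\varepsilon$. There are boundedly many groups, each of diameter $O(1/d)$.

Sort each group by $\beta_i$ and cut it into consecutive blocks, leaving out fewer than $L$ factors. At most $2\varepsilon d/5+O(1)$ factors are uncovered. The widths sum to $O(1/d)$, so we can take $\mathbf x''=\mathbf x'$.

*Case 2: $\Sigma>H(\Lambda+1)$.* We can form $H$ disjoint families of pairs, each with total difference at least $\Lambda$. Hence $R\ge H\Lambda$, and the set $I$ of factors in one of these families has $\sum_{i\in I}|\beta_i|\le R/H$.

Sort all the factors by $\beta_i$ and cut them into consecutive blocks. The widths sum to at most $2B$, so $|t(\mathbf x')-t(\mathbf x)|\le\Lambda$. Temporarily set the coordinates of $\mathbf x'$ in $I$ to zero. The resulting point $\mathbf y$ satisfies $|\boldsymbol\beta^T\mathbf y-\boldsymbol\beta^T\mathbf x|\le2R/H$.

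By setting coordinates outside $I$ to $\pm1$, we can move $\boldsymbol\beta^T\mathbf y$ in either direction by at least
$$R-R/H-|\boldsymbol\beta^T\mathbf y|\ge\delta R-3R/H-B-C\ge\delta R/2,$$
provided $H$ is large. Make the moves in the required direction in decreasing order of size. Each move is at most $2B$, and the first $j$ moves total at least $j\delta R/(2d)$. We therefore come within $B$ of $\boldsymbol\beta^T\mathbf x$ after at most $4d/(\delta H)+1\le\varepsilon d/2$ moves.

Finally, set each pair in $I$ to $(1,-1)$ or $(-1,1)$. The total contribution of these pairs runs across $[-\Lambda,\Lambda]$ in steps of at most $2\varepsilon$. It can thus cancel the remaining error up to $\varepsilon$. At most $\varepsilon d/2+2\varepsilon d/5$ coordinates have been changed. □

### S.2 Proofs

**Proof of Lemma 1.** Continuity is clear. Since $f$ is integrable and $\sqrt f$ is Lipschitz, $f$ vanishes at infinity. Let $L_f$ be the Lipschitz constant. Then $f\ge f(y)/4$ within distance $\sqrt{f(y)}/(2L_f)$ of any point $y$.

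Let $\gamma$ be the smallest gap between cut-points, with $\gamma=1$ if $J=2$. Both $\pi_j$ and $\pi_{j+1}$ are at least $(f_j/4)\min\{\gamma,\sqrt{f_j}/(2L_f)\}$. The diagonal entries of $\mathbf U(t)$ therefore tend to zero as $|t|\to\infty$, and so does $\mathbf U(t)$.

Now use $\theta_1$, $\boldsymbol\beta$ and the gaps as parameters. This does not change $|\mathbf M|$. The block of $\mathbf M$ belonging to $(\theta_1,-\boldsymbol\beta)$ is $e_*\mathbf G$. If $\mathbf G$ is singular, so is $\mathbf M$. Otherwise $|\mathbf M|=e_*^{d+1}|\mathbf G||\mathbf S|$, where the Schur complement $\mathbf S$ has order $J-2$ and satisfies
$$\mathbf a^T\mathbf S\mathbf a=\min_{b_0,\mathbf b}\int\mathbf z^T\mathbf U(t)\mathbf z\,d\xi,\qquad\mathbf z=(b_0+\mathbf b^T\mathbf x)\mathbf 1+(0,\mathbf a^T)^T.$$
Taking $b_0=0$ and $\mathbf b=0$ bounds $\mathbf S$ above. For the lower bound, we always have $\|\mathbf z\|^2\ge\|\mathbf a\|^2/(J-1)$, and the eigenvalues of $\mathbf U(t)$ are bounded below on $W$. □

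**Proof of Theorem 1.** Let $V=\prod_i(1-m_i^2)$. For large $d$ we have $|\theta_1|/R\le1-\delta/2$. Comparing $\mathbf m$ with the vector with entries $(\theta_1/R)\,\mathrm{sgn}(\beta_i)$ shows that $\delta/2\le V^{1/d}\le1$. By Lemma 1, it suffices to prove that $\log|\mathbf G|\le\log V+o(d)$ for all designs, and that $\log|\mathbf G|\ge\log V-o(d)$ for the tilted factorial design.

*Upper bound.* Fix $0<\varepsilon\le\delta/8$. The set $W=\{t:\nu(t)\ge\varepsilon^2\}$ is bounded. Given $\xi$, let $\mathbf a$ be the mean of $\mathbf x$ under the normalized measure $\nu(t)\mathbf 1\{t\in W\}\,d\xi$. If that measure is zero, take $\mathbf a=\mathbf m$. In either case $|\theta_1-\boldsymbol\beta^T\mathbf a|$ is bounded by a constant depending on $\varepsilon$.

Translating $\mathbf x$ by $\mathbf a$ does not change $|\mathbf G|$. Hadamard's inequality then gives
$$|\mathbf G(\xi)|\le\prod_i\int\nu\,(x_i-a_i)^2\,d\xi\le\prod_i(1-a_i^2+4\varepsilon^2).$$
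Put $a_i'=(1-\varepsilon)a_i+\varepsilon\kappa'\,\mathrm{sgn}(\beta_i)$, with $\kappa'$ chosen so that $\boldsymbol\beta^T\mathbf a'=\theta_1$. As $R\to\infty$, we have $\kappa'=\theta_1/R+o(1)$, so $|\kappa'|\le1-\delta/2$ eventually. By concavity,
$$1-a_i'^2\ge(1-\varepsilon)(1-a_i^2)+\varepsilon\delta/2\ge(1-\varepsilon)(1-a_i^2+4\varepsilon^2).$$
The maximizing property of $\mathbf m$ now gives $|\mathbf G(\xi)|\le(1-\varepsilon)^{-d}V$. Here $\varepsilon$ is arbitrary.

*Lower bound.* In step 1°,
$$\kappa(R-R_0)=\theta_1+O\{(1+R_0)/\varepsilon_d\}=\theta_1+o(R).$$
Thus $|\kappa|\le1-\delta/2$ for large $d$. It follows that $|m_i'|\le1-\varepsilon_d\delta/2\le1-1/\log d$ and $1-m_i'^2\ge(1-\varepsilon_d)(1-m_i^2)$.

Steps 2° and 3° produce points with $\nu=1-o(1)$. By Lemma S.1, the principal submatrix of $\mathbf G$ on $I_1$ dominates $(1-o(1))\,\mathrm{diag}(1-m_i^2)$. By step 4° and Lemma S.2(i), $\mathbf G\succeq cd^{-4}\mathbf I$. The Schur complement of that submatrix obeys the same bound and has order $o(d/\log d)$. Hence $\log|\mathbf G|\ge\log V-o(d)$. □

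**Proof of Theorem 2.** Fix $0<\varepsilon<1/10$. We show that $\|\mathbf Z-\sqrt n\,\mathbf Q\|_F^2=O(\varepsilon)n^2$ can be achieved for all large $n$, with an implied constant depending only on the $z_{cs}^\pm$.

*Step 1: equalizing the coefficients.* Approximate the probabilities of the two-point distributions by dyadic rationals. This gives two-valued functions $\varphi_{cs}$ on a common space $\mathbb F_2^r$, with mean zero, variance exactly $v_{cs}$, and values within $\varepsilon$ of $z_{cs}^\pm$.

Hadamard matrices exist in all orders $2^i12^j$. The ratio of consecutive such orders tends to one, because $\log12/\log2$ is irrational. So there is a $\zeta_0$ such that, for each $\zeta\ge\zeta_0$ and each nonzero coefficient $\hat\varphi_{cs}(\mu)$, some Hadamard order $N_\mu$ satisfies
$$\zeta\le\hat\varphi_{cs}(\mu)^2N_\mu\le(1+\varepsilon)\zeta .$$
We use only the finitely many values $\zeta=\zeta_0(1+\varepsilon)^j$ in $[\zeta_0,4\zeta_0]$. Apply Lemma S.3 for all $c,s,\zeta$ with one common $N$. For each $\zeta$, we obtain functions $\boldsymbol\Gamma_{cs}$ on spaces $E_{cs}$, with frequency sets $S_{cs}$. By Parseval's identity,
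$$\zeta\le\sigma_\omega^2\le(1+\varepsilon)\zeta,\qquad\frac{Nv_{cs}}{(1+\varepsilon)\zeta}\le\#S_{cs}\le\frac{Nv_{cs}}{\zeta}.\tag{S.2}$$

*Step 2: packing the frequencies.* Given a large $n$, choose $\ell$ and one of these values $\zeta$ so that $n/(1+\varepsilon)\le4^\ell\zeta\le n$. Put $m=(1-\varepsilon)2^\ell\zeta/N$.

A *band* is a set of $2^\ell N$ rows or columns, indexed by $\mathbb F_2^\ell\times\{1,\dots,N\}$. Take $\lfloor w_cm\rfloor$ disjoint row bands in class $c$, and $\lfloor\gamma_sm\rfloor$ disjoint column bands in class $s$. They fit because $m2^\ell N\le(1-\varepsilon)n$. A row band and a column band meet in a *tile*, to which we attach the corresponding set $S_{cs}$.

By (4.1) and (S.2), the sets attached to the tiles of any one band have total size at most $mN/\zeta=(1-\varepsilon)2^\ell$. Apply Lemma S.4 separately to every row band and every column band. Each tile receives two injective linear maps $\mathbf P$ and $\mathbf P'$ from the dual of $E_{cs}$ into $\mathbb F_2^\ell$. The sets $\mathbf PS_{cs}$ are disjoint along each row band, and the sets $\mathbf P'S_{cs}$ are disjoint along each column band.

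In row $(y,i)$ and column $(y',j)$ of the tile, put the $(i,j)$ entry of $\boldsymbol\Gamma_{cs}(\mathbf P^Ty+\mathbf P'^Ty')$. Regarding characters as column vectors of length $2^\ell$, the tile equals
$$\sum_{\omega\in S_{cs}}\sigma_\omega\,(\chi_{\mathbf P\omega}\chi_{\mathbf P'\omega}^T)\otimes\mathbf O_\omega .$$
Let $\mathbf Z_1$ be the resulting $n\times n$ matrix, with zeros outside the tiles.

*Step 3: singular values.* Consider all the terms in this expansion, over all tiles. Their column spaces are mutually orthogonal, since two terms either use different row bands or use different characters. Their row spaces are mutually orthogonal for the same reason.

Each term therefore contributes the singular value $2^\ell\sigma_\omega$ to $\mathbf Z_1$, with multiplicity $N$. By (S.2), these values lie between $\sqrt{n/(1+\varepsilon)}$ and $\sqrt{n(1+\varepsilon)}$. Their number is at least
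$$(1-o(1))\,\frac{m^2N^2}{(1+\varepsilon)\zeta}\sum_{c,s}w_c\gamma_sv_{cs}=(1-o(1))\,\frac{(1-\varepsilon)^2\,4^\ell\zeta}{1+\varepsilon}\ge(1-5\varepsilon)n .$$
The singular value decomposition now gives an orthogonal $\mathbf Q$ with $\|\mathbf Z_1-\sqrt n\,\mathbf Q\|_F^2\le6\varepsilon n^2$.

The rank bound also shows that at most $10\varepsilon n^2$ entries lie outside the tiles. Fill these with permitted values, and move every other entry by at most $\varepsilon$ to a permitted value. The result is the required matrix $\mathbf Z$. □

**Proof of Lemma 2.** Let $\Delta$ be the largest determinant attainable with $n$ of the permitted vectors. Append $N$ independent draws from the given distribution to $\mathbf a_1,\dots,\mathbf a_n$, where $N$ is Poisson with mean $s$. Let $\mathbf F$ be the sum of the outer products of all $n+N$ vectors.

The numbers of draws at the different support points are independent, and $|\mathbf F|$ is affine in each of them. Hence $E|\mathbf F|=|\sum_r\mathbf a_r\mathbf a_r^T+s\mathbf G_0|$.

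By the Cauchy–Binet formula, the average determinant over all subsets of $n$ of the $n+N$ vectors is $|\mathbf F|\binom nP/\binom{n+N}P$. Since $n\ge P$,
$$|\mathbf F|\le\Delta\prod_{j=0}^{P-1}\Big(1+\frac N{n-j}\Big)\le\Delta\binom{P+N}{P}.$$
Finally,
$$E\binom{P+N}{P}=\sum_j\binom Pj\frac{s^j}{j!}\le\sum_j\frac{(Ps)^j}{(j!)^2}\le\exp(2\sqrt{Ps}).\qquad\square$$

**Proof of Corollary 1.** The upper bound is Ryser's. For the lower bound, we may pass to a subsequence along which $k/n\to\alpha$.

Suppose $0<\alpha<1$, and take $\mathbf X$ as in (4.2). Then $\|\mathbf X\mathbf 1-k\mathbf 1\|=o(n^{3/2})$. Changing $o(n^2)$ entries thus makes every row sum equal to $k$, and (4.2) still holds. By Lemma S.5, for each fixed $\tau>0$,
$$\Phi_\tau(\mathbf X)\ge n\log\{\alpha(1-\alpha)\}-o(n).$$
The uniform distribution on zero-one vectors with $k$ ones has second moment matrix at least $\alpha(1-\alpha)\mathbf I/2$ for large $n$. Lemma 2 with $s=2\tau n/\{\alpha(1-\alpha)\}$ gives
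$$\Delta(n,k)^{2/n}\ge n\alpha(1-\alpha)\exp\{-O(\sqrt\tau)-o(1)\}.$$
Let $\tau\to0$. By taking subsequences, the conclusion holds uniformly for $k/n$ in compact subsets of $(0,1)$.

Suppose $\alpha=0$, and fix a small $\alpha_0>0$. Write $n$ as a sum of integers $n_j$ with $k/n_j\in[\alpha_0/3,\alpha_0]$, and use a block diagonal matrix. Since $k\to\infty$, the previous case gives $\Delta(n,k)^{2/n}\ge(1-o(1))k(1-\alpha_0)$. Let $\alpha_0\to0$.

If $\alpha=1$, take complements. When $\mathbf X\mathbf 1=k\mathbf 1$, we have $\mathbf 1\mathbf 1^T-\mathbf X=-\mathbf X(\mathbf I-\mathbf 1\mathbf 1^T/k)$. Hence $\Delta(n,n-k)=\Delta(n,k)(n-k)/k$, and the case $\alpha=0$ applies. □

**Proof of Theorem 3.** Suppose the theorem fails. Then there is a sequence of problems, with $d\to\infty$ and $n\ge d+1$, along which the best efficiency of an $n$-run design stays bounded away from one. We pass to subsequences freely.

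Suppose first that $n/d\to\infty$. Draw $n$ independent runs from a D-optimal design $\xi$, and expand $|\sum_r\mathbf A(\mathbf x_r)|$ in mixed discriminants. These are multilinear, and nonnegative on positive semidefinite matrices (Bapat (1989)). Keeping only the terms with $p$ distinct runs gives
$$E\Big|\sum_r\mathbf A(\mathbf x_r)\Big|\ge n(n-1)\cdots(n-p+1)\,|\mathbf M(\xi)|.$$
Some exact design thus has efficiency at least $1-p/n$, a contradiction.

We may therefore assume that $n\le C_0d$. Fix a small $\tau>0$. Below, the constants in $O(\cdot)$ do not depend on $\tau$, and $o(\cdot)$ refers to $d\to\infty$ with $\tau$ fixed. Put
$$L=\lceil\tau^{-4}\rceil,\qquad K=\lceil\tau^{-10}\rceil .$$
Choose $C$ so that $\nu(t)<\tau^2$ for $|t|>C$, and let $W=\{t:|t|\le\max(C+1,4B)\}$. Choose $\varepsilon\le\tau^2$ so that $\sqrt\nu$ varies by at most $\tau$ over any distance $\varepsilon$. Take the blocks $b=1,\dots,D$ given by Lemma S.6 for these $C,\varepsilon,L$.

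*Step 1: an upper bound.* Let $\xi^*$ maximize $|\mathbf G|$. We may assume that each of its support points has at most one coordinate in $(-1,1)$. To see this, fix the two-level coordinates of a point and its value of $\boldsymbol\beta^T\mathbf x$. The point is a mixture of vertices of the resulting polytope, and these have the stated form. Replacing the point by that mixture leaves $t$ unchanged and can only increase $\mathbf G$ in the Loewner order.

Let $\bar x_b$ be the mean of $\mathbf x$ over block $b$, and put $u_b=\int\nu\,(1-\bar x_b^2)\,d\xi^*$. Within each block, use an orthonormal basis consisting of the normalized block sum and $L-1$ contrasts. In this basis, the diagonal entry of $\mathbf G(\xi^*)$ for the block sum is at most $L$, and the entries for the contrasts total at most $Lu_b$. The entries for the intercept and the uncovered factors are at most 1. Hadamard's inequality gives
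$$|\mathbf G(\xi^*)|\le(3L)^D\prod_bu_b^{L-1}.$$
Put $\psi(u)=\log\max(u,\tau^4)$. Since $1-2\tau^2\le D(L-1)/d\le1$ and $4\log\tau\le\psi\le0$ on $[0,1]$,
$$\frac1d\log|\mathbf G(\xi^*)|\le\frac1D\sum_b\psi(u_b)+O(\tau).\tag{S.3}$$

*Step 2: finitely many kinds of runs.* We use Maurey's sampling argument (Pisier (1981)). Draw $\mathbf x^1,\dots,\mathbf x^K$ independently from $\xi^*$. Write $\nu_c=\nu(t(\mathbf x^c))$, let $\bar x_{cb}$ be the block means of $\mathbf x^c$, and put
$$\hat u_b=K^{-1}\sum_c\nu_c(1-\bar x_{cb}^2).$$
We have $E|\hat u_b-u_b|\le K^{-1/2}$, and $\psi$ has Lipschitz constant $\tau^{-4}$. So we can fix the $K$ points in such a way that (S.3) holds with $\hat u_b$ in place of $u_b$.

Discard the at most $K$ blocks in which some $\mathbf x^c$ has a coordinate in $(-1,1)$. The *type* of a remaining block is $(\bar x_{1b},\dots,\bar x_{Kb})$, and there are at most $(L+1)^K$ types. Along a subsequence, the proportion of blocks of each type $s$ converges to some $\gamma_s$, and $\max(\nu_c,\tau^2)$ converges to some $\tilde\nu_c$. Discard the types with $\gamma_s=0$. The number $d'$ of factors in the retained blocks satisfies $d-d'\le2\tau^2d$ for large $d$.

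Write $\bar x_{cs}$ for the common value of $\bar x_{cb}$ on blocks of type $s$. Put
$$a_{cs}=(1-\tau^2)\bar x_{cs},\qquad u_{cs}=\tilde\nu_c(1-a_{cs}^2).$$
Then $\tau^4\le u_{cs}\le1$ and $u_{cs}\ge\nu_c(1-\bar x_{cs}^2)-o(1)$. Choose a probability vector $\mathbf w$ maximizing
$$\Psi=\sum_s\gamma_s\log\sigma_s^2,\qquad\text{where }\sigma_s^2=\sum_cw_cu_{cs}\le1 .$$
Comparing with equal weights, we obtain for large $d$
$$\frac1d\log|\mathbf G(\xi^*)|\le\Psi+O(\tau).\tag{S.4}$$

Delete the indices $c$ with $w_c=0$. By stationarity, $\sum_s\gamma_su_{cs}/\sigma_s^2$ has the same value for all remaining $c$. Averaging with the weights $w_c$ shows that this value is 1. Thus $v_{cs}=u_{cs}/\sigma_s^2$ satisfies (4.1).

*Step 3: the array.* Apply Theorem 2 with $z^\pm_{cs}=\sqrt{\tilde\nu_c}\,(\pm1-a_{cs})/\sigma_s$. Since $n\ge d'$, we can choose the column classes so that each retained factor is assigned its own column, in the class of its type. Keep only those columns.

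We obtain an $n\times d'$ array $(y_{ri})$ of signs. Let $c$ denote the class of row $r$ and $s$ the type of factor $i$. The matrix $\mathbf Y$ with entries $\sqrt{\tilde\nu_c}\,(y_{ri}-a_{cs})$ satisfies
$$\|\mathbf Y-\sqrt n\,\mathbf Q\boldsymbol\Omega\|_F=o(d).\tag{S.5}$$
Here $\mathbf Q$ has orthonormal columns, and $\boldsymbol\Omega$ is diagonal with entries $\sigma_s$.

*Step 4: correcting the linear predictor.* Let $\mathbf 1_b$ be the indicator vector of a retained block. By (S.5),
$$\sum_b\|\mathbf Y\mathbf 1_b\|^2\le2nd+o(d^2)\le3nd .$$
The Cauchy–Schwarz inequality gives
$$\sum_{r,b}\sqrt{\tilde\nu_c}\,\Big|\sum_{i\in b}(y_{ri}-a_{cs})\Big|\le(3n^2dD)^{1/2}\le2\tau^2nd .$$
In each row $r$ and block $b$, change as few signs as possible to make the block mean equal to $\bar x_{cs}$. Let $N_{rb}$ be the number of changes. Since $|a_{cs}-\bar x_{cs}|\le\tau^2$, we have $\sum_{r,b}\tilde\nu_cN_{rb}\le2\tau^2nd$.

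Outside the retained blocks, copy the coordinates of $\mathbf x^c$. Row $r$ is now a point of $\mathcal X$ obtained from $\mathbf x^c$ by permutations within blocks. We use it to define a run $\mathbf x_r$ and the $r$th row of an $n\times d'$ matrix $\mathbf Z$.

- If $\nu_c\ge\tau^2$, then $|t(\mathbf x^c)|\le C$. By Lemma S.6, at most $\tau^2d$ further changes give a run $\mathbf x_r$ with $t(\mathbf x_r)\in W$ and $|\sqrt{\nu(t(\mathbf x_r))}-\sqrt{\nu_c}|\le\tau$. Let the $r$th row of $\mathbf Z$ be $\sqrt{\nu(t(\mathbf x_r))}\,\mathbf x_r^T$, restricted to the retained factors.
- If $\nu_c<\tau^2$, let $\mathbf x_r$ be any point with $t(\mathbf x_r)\in W$, and let the $r$th row of $\mathbf Z$ be zero. In this case $\tilde\nu_c\le\tau^2+o(1)$.

Let $\mathbf Y_0$ have entries $\sqrt{\tilde\nu_c}\,a_{cs}$. Its rank is at most $K$, and $\mathbf Y+\mathbf Y_0$ has entries $\sqrt{\tilde\nu_c}\,y_{ri}$. The estimates above give
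$$\|\mathbf Z-\mathbf Y-\mathbf Y_0\|_F^2=O(\tau^2nd).\tag{S.6}$$

*Step 5: the determinant.* By (S.5), (S.6) and both parts of Lemma S.5,
$$\Phi_\tau(\mathbf Z)\ge\Phi_\tau(\sqrt n\,\mathbf Q\boldsymbol\Omega)-O(\sqrt\tau\,d)\ge d\Psi-O(\sqrt\tau\,d).$$
The last step uses $d'\le d$ and $\Psi\le0$.

Let $\mathbf G_n$ be the matrix $\mathbf G$ of the exact design $\mathbf x_1,\dots,\mathbf x_n$. Its principal submatrix on the retained factors dominates $\mathbf Z^T\mathbf Z/n$. Therefore
$$\log|\mathbf G_n+\tau\mathbf I|\ge\Phi_\tau(\mathbf Z)+(d+1-d')\log\tau\ge d\Psi-O(\sqrt\tau\,d).$$
By Lemma S.2(ii), the same lower bound holds for $\log|\mathbf G_n+(\tau/c_0)\mathbf G(\xi_0)|$.

Apply Lemma 2 to the vectors $\sqrt{\nu(t(\mathbf x))}\,(1,\mathbf x^T)^T$, with $P=d+1$, the distribution induced by $\xi_0$, and $s=n\tau/c_0$. Since $n\le C_0d$, we have $\sqrt{Ps}=O(\sqrt\tau\,d)$. In view of (S.4), we obtain an exact design $\xi_n$ with $n$ runs, all having $t\in W$, such that
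$$\log|\mathbf G(\xi_n)|\ge\log|\mathbf G(\xi^*)|-O(\sqrt\tau\,d).$$
Lemma 1 now gives $\mathrm{eff}(\xi_n)\ge\exp\{-O(\sqrt\tau)\}-o(1)$ along the subsequence. For small enough $\tau$, this contradicts the choice of the sequence. □
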